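\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}

\title{Higgs boson production at $\mu^+\mu^+$ colliders\\ to all orders in $\alpha_W\log s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Higgs boson production at $\mu^+\mu^+$ colliders beyond fixed order. The $\gamma$- and $Z$-mediated $W$ boson fusion process is known to grow as $(\log s)^3$ at tree level. Using multi-Regge kinematics, we obtain the coefficients of $(\log s)^3$ and $(\log s)^2$ in closed form. The first differs from the earlier estimate and receives no contribution from the $Z$ boson. We then sum the leading logarithms to all orders. When any number of photons and $Z$ bosons accompany the process, the triple logarithm eventually turns into a single one. The inclusive Higgs boson yield instead grows as a power of $s$ with exponent $8\log2\,\alpha_W/\pi$, which we establish by upper and lower bounds. We also solve exactly for the difference between the yields at $\mu^+\mu^-$ and $\mu^+\mu^+$ colliders: it is the leading-order $W$ boson fusion cross section times $(s/m_W^2)^{-\alpha_W/2\pi}$. The ratio of the two yields therefore tends to one, although at 10~TeV the difference is still about 95\% of the leading-order rate.
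\end{abstract}

\section{Introduction}

A muon collider in the 10~TeV range would produce millions of Higgs bosons, mostly by vector boson fusion~\cite{AlAli}. Since cold beams are easier to prepare for antimuons than for muons, a $\mu^+\mu^+$ machine has been proposed~\cite{muTRISTAN}. Its drawback as a Higgs boson factory is that neither beam can emit a $W^-$ directly.

Hamada et al.~\cite{Hamada} pointed out that the process
\begin{equation}
\mu^+\mu^+\to\mu^+\overline\nu_\mu W^+h
\label{eq:process}
\end{equation}
partly makes up for this, since its cross section grows as $(\log s)^3$. They computed it numerically at tree level up to 30~TeV, and gave a leading-logarithm estimate that exceeds the numerical result by a factor of two to three. They also identified $\alpha(\log s)^2$ as the expansion parameter, and expected fixed-order calculations to fail near 100~TeV. The mechanism has since been applied to Higgs pair production~\cite{HH}, and $Wh$ production has been studied with electroweak parton distribution functions~\cite{Marzocca}. These functions resum logarithms of a hard scale and do not describe transverse momenta of order $m_W$ or below~\cite{Han}. That is the region which dominates the total rate.

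The large logarithms in this region measure rapidity intervals, and the appropriate tool is the Balitsky--Fadin--Kuraev--Lipatov (BFKL) approach~\cite{BFKL}. Bartels, Lipatov and Peters derived its amplitudes and integral equations for the electroweak theory~\cite{BLP}, and Ref.~\cite{GHS} confirmed the vertices and trajectories with an effective action. Bartels, Levin and Siddikov found that the leading intercept equals that of the massless theory~\cite{BLS}. Small-$x$ logarithms in channels with non-zero isospin were discussed for hard processes in Ref.~\cite{CCC}. To our knowledge, these methods have not been used to compute the Higgs boson yield at lepton colliders.

In this paper, we do so. Let $L=\log(s/m_W^2)$ and $\alpha_W=\alpha/\sin^2\theta_{\rm W}$. We first determine the $L^3$ and $L^2$ terms of the process~\eqref{eq:process} exactly, and then sum its leading logarithms to all orders. For the inclusive Higgs boson yield $\sigma_h$, we show that the leading-logarithm series satisfies
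\begin{gather}
\sigma_h(\mu^+\mu^-)-\sigma_h(\mu^+\mu^+)=\sigma^{\rm LO}_{\rm WBF}\left(\frac{s}{m_W^2}\right)^{-\alpha_W/2\pi},
\label{eq:main1}\\
\lim_{L\to\infty}\frac{\log\sigma_h(\mu^+\mu^+)}{L}=\frac{8\log2}{\pi}\,\alpha_W ,
\label{eq:main2}
\end{gather}
where $\sigma^{\rm LO}_{\rm WBF}$ is the leading-order cross section of $\mu^+\mu^-\to\overline\nu_\mu\nu_\mu h$. The all-order results take the multi-Regge amplitudes of Ref.~\cite{BLP} as input. All our numbers are evaluations of closed formulas or arithmetic on the published values of Ref.~\cite{Hamada}.

The remainder of the paper is arranged as follows. In Sec.~\ref{sec:regge}, we state the amplitudes and derive the evolution in rapidity. We compute the tree-level cross section in Sec.~\ref{sec:tree} and resum it in Sec.~\ref{sec:resum}. We treat the inclusive yield in Sec.~\ref{sec:incl} and summarize in Sec.~\ref{sec:summary}. Appendix~\ref{app:beta} contains the photon-induced subprocess, and Appendix~\ref{app:bounds} the bounds behind Eq.~\eqref{eq:main2}.

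\section{Higgs boson production in multi-Regge kinematics}
\label{sec:regge}

In this section, we identify the origin of the logarithms and set up the equations that sum them. We take $L\to\infty$ at fixed masses and neglect $m_\mu^2/m_W^2$. Transverse momenta and masses are in units of $m_W$, except in overall factors. We abbreviate the sine, cosine and tangent of $\theta_{\rm W}$ by $s_W$, $c_W$ and $t_W$, and define
\begin{equation}
a=\frac{\alpha_W}{4\pi},\quad r=\frac{m_Z^2}{m_W^2}=1+t_W^2,\quad \ell=\log\frac{m_W^2}{m_\mu^2},\quad D_q=q^2+1,\quad \int_q=\int\frac{{\rm d}^2q}{\pi}.
\end{equation}

\subsection{Origin of the triple logarithm}

Two powers of $L$ come from the rapidities of the $W^+$ and the Higgs boson. The third comes from the virtuality of the photon emitted by the antimuon. For a momentum fraction $x=e^{-y}\ll1$, the virtuality is bounded below by $x^2m_\mu^2$. It is effectively bounded above by $m_W^2$, because the subprocess is dominated by $W$ exchange at momentum transfers of that order. The collinear logarithm is thus $\ell+2y$.

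This is the mechanism of the Landau--Lifshitz and Racah formulas for pair production~\cite{LLR,Budnev}. It does not operate for the $Z$ boson, whose virtuality is effectively of the weak scale at both ends. The estimate of Ref.~\cite{Hamada} instead uses the partonic energy as the upper limit for both bosons.

\subsection{Amplitudes}

We use the following result of Ref.~\cite{BLP}, which was obtained there from one- and two-loop calculations and bootstrap equations. For bosons produced at strongly ordered rapidities, the leading-logarithm amplitude is $2s$ times a product of beam couplings, production vertices and propagators. Signature phases can be dropped at this accuracy.

A charged exchange across a rapidity gap $y$ has the propagator $e^{\omega_cy}/D_q$. A neutral exchange is the sum of elementary photon and $Z$ exchange and a term $(e^{\omega_ny}-1)/D_q$, which couples like a $W^3$ boson of mass $m_W$. The trajectories are
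\begin{equation}
\omega_c=-2aD_q\int_k\frac{\Pi(k)}{D_{q-k}},\qquad \omega_n=-2aD_q\,b(q),
\label{eq:traj}
\end{equation}
where
\begin{equation}
\Pi(k)=\frac{s_W^2}{k^2}+\frac{c_W^2}{k^2+r},\qquad
b(q)=\int_k\frac1{D_kD_{q-k}}=\int_0^1\frac{{\rm d}z}{1+z(1-z)q^2}.
\end{equation}
The photon singularity in $\omega_c$ is regulated in the same way as real photon emission, and it cancels in all results below.

Consider a vector boson of mass $m$ and transverse momentum $k=q_1-q_2$, emitted between exchanges of masses $m_1$ and $m_2$. Its vertex, Eq.~(31) of Ref.~\cite{BLP}, has the following transverse and longitudinal components in light-cone gauge:
\begin{equation}
\mathcal C_T=2\left[q_1-k\,\frac{q_1^2+m_1^2}{k^2+m^2}\right],\qquad
\mathcal C_L=\frac{m^2+m_1^2-m_2^2}{m}-2m\,\frac{q_1^2+m_1^2}{k^2+m^2}.
\label{eq:vertex}
\end{equation}
There is no $\mathcal C_L$ for a photon. The vertex is multiplied by $gs_W$, $gc_W$ or $g$ when the neutral boson involved is $\gamma$, $Z$ or $W^3$. The Higgs boson couples with $gm_W$ to two charged exchanges. It couples with $gm_W\zeta\zeta'$ to two neutral ones, where $\zeta$ is defined below. Including phase space, each emission carries the measure $a\,{\rm d}y\int_{q_2}$.

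It is convenient to describe the exchange by the field that a beam creates at rapidity distance $y$, with one factor of $g$ removed. A $\mu^+_R$ turning into $\overline\nu_\mu$ creates the charged field $e^{\omega_cy}/(\sqrt2D_q)$. For the neutral fields, we use $w=s_WA+c_WZ$ and $\zeta=Z/c_W$. A source with charges $(T_3,Q)$ and $v=T_3-s_W^2Q$ gives
\begin{equation}
w=\frac{s_W^2Q}{q^2}+\frac{v}{q^2+r}+T_3\frac{e^{\omega_ny}-1}{D_q},\qquad
\zeta=\frac{rv}{q^2+r}+T_3\frac{e^{\omega_ny}-1}{D_q}.
\label{eq:fields}
\end{equation}
The charges are $(\frac12,1)$ for $\mu^+_R$ and $(0,1)$ for $\mu^+_L$. The photon pole of a beam is cut off at $q^2\sim e^{-\ell-2y}$, as explained above. The combinations
\begin{equation}
\rho=q^2w+\zeta,\qquad \chi=w-\zeta
\end{equation}
evolve simply: across a gap, $\rho$ is multiplied by $e^{\omega_ny}$ and $\chi$ is unchanged.

We now square the four possible transitions, writing $D_i=D_{q_i}$. In the first two, the outgoing charged propagator supplies a further factor $1/D_2^2$.
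\begin{enumerate}
\item[(a)] \emph{Charged to charged.} Photon and $Z$ emission together give $4D_1D_2\Pi(k)-3$. Higgs boson emission gives $1$.

\item[(b)] \emph{Neutral to charged.} Summing Eq.~\eqref{eq:vertex} over the incoming exchanges gives, for either charge,
\begin{equation}
\mathcal R=4\left(q_1w-\frac{k\rho}{D_k}\right)^2+\left(\zeta-\frac{2\rho}{D_k}\right)^2
=4\rho w\,\frac{D_2}{D_k}+\zeta(\zeta-4w).
\label{eq:R}
\end{equation}
Here we used $2q_1\cdot k=q_1^2+D_k-D_2$.

\item[(c)] \emph{Charged to neutral.} Let $\mathcal C$ be the vertex with $m=m_1=m_2=1$, and $e_L$ the longitudinal unit vector. A unit charged field produces $\rho=\mathcal C$ and $\chi=t_W^2(\mathcal C+D_2e_L)/[q_2^2(q_2^2+r)]$. Hence
\begin{equation}
\sum|\rho|^2=\frac{4D_1D_2}{D_k}-3,\qquad
\sum|\chi|^2=\frac{t_W^4(q_2^2+4)}{q_2^2(q_2^2+r)^2}.
\label{eq:cn}
\end{equation}

\item[(d)] \emph{Neutral to neutral.} Only a Higgs boson can be emitted. The outgoing field is $\zeta(q_1)$ times that of a source with charges $(1,0)$, for which $\rho=1$ and $\chi=-t_W^2/(q_2^2+r)$.
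\end{enumerate}

\subsection{Evolution in rapidity}

Let $F_\pm(q,y)$ be the squared charged fields, summed over everything emitted between the beam and $y$. We denote the same sum for the neutral fields by $\langle\cdots\rangle$. Rules (a) and (b) give
\begin{align}
\partial_yF_\pm(q_2)&=\mathcal KF_\pm(q_2)+\frac a{D_2^2}\int_{q_1}\langle\mathcal R\rangle,
\label{eq:evol}\\
\mathcal KF(q_2)&=2\omega_c(q_2)F(q_2)+\frac a{D_2^2}\int_{q_1}\big[4D_1D_2\Pi(k)-3+\eta\big]F(q_1).
\end{align}
We set $\eta=1$ if Higgs boson emission is allowed and $\eta=0$ otherwise. The neutral moments evolve through $\omega_n$ and rules (c) and (d). They depend on the charged fields only through $F_++F_-$.

The term containing $\Pi(k)$ cancels the trajectory in Eq.~\eqref{eq:traj} when we integrate over $q_2$, and also when $F=1/D_q^2$. Since $\int_q1/D_q^2=1$, we find
\begin{equation}
\int_q\mathcal KF=-(3-\eta)\,a\int_qF,\qquad
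\mathcal K\,\frac1{D_q^2}=-(3-\eta)\,a\,\frac1{D_q^2}.
\label{eq:eigen}
\end{equation}
For $\eta=1$, this is the bootstrap relation of Ref.~\cite{BLP} at zero momentum transfer, with eigenvalue $\omega_n(0)=-2a$. It is useful here because the Higgs vertex is independent of momentum, so that the rate depends only on the integrated fluxes
\begin{equation}
n_\pm=\int_qF_\pm,\qquad n_0=\int_q\langle\zeta^2\rangle .
\end{equation}
The charged fluxes obey the ordinary differential equation
\begin{equation}
\partial_yn_\pm=-(3-\eta)\,a\,n_\pm+a\,I(y),\qquad
I=\int_q\big\langle4\rho w\,b+\zeta(\zeta-4w)\big\rangle\ge0 .
\label{eq:ode}
\end{equation}

We define the yield $\sigma_h$ as the sum of all cross sections, each weighted by the number of Higgs bosons in the final state. Cutting the ladder at the observed Higgs boson gives
\begin{equation}
\sigma_h=\frac{\alpha_W^3}{m_W^2}\int_0^L{\rm d}y\left[n_+^{(1)}n_-^{(2)}+n_-^{(1)}n_+^{(2)}+n_0^{(1)}n_0^{(2)}\right].
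\label{eq:yield}
\end{equation}
The fluxes of beams 1 and 2 are evaluated at $y$ and $L-y$, respectively, with $\eta=1$. At lowest order, $n_+=1/2$ for $\mu^+_R$ and $n_0=rv^2$. These values reproduce the standard $W$ and $Z$ boson fusion formulas quoted in Ref.~\cite{Hamada}.

\section{Tree-level cross section}
\label{sec:tree}

We first compute the process~\eqref{eq:process} at order $\alpha^4$, for beams of equal polarization $P$. Following Ref.~\cite{Hamada}, we split the phase space at a small transverse momentum $q_0$ of the final antimuon. We expand in $L$ at fixed $q_0$ and then drop terms that vanish as $q_0\to0$.

\subsection{Low- and high-$p_{\rm T}$ regions}

Below the cut, the equivalent photon approximation applies with relative error $\mathcal O(q_0^2)$. At small $x=e^{-y}$, the photon distribution of Ref.~\cite{Hamada} becomes
\begin{equation}
xf_{\gamma/\mu}(x)=\frac\alpha\pi\left[\log q_0^2+\ell-1+2y\right].
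\end{equation}
The subprocess $\gamma\mu^+_R\to\overline\nu_\mu W^+h$, studied in Ref.~\cite{HWZ}, has the high-energy cross section
\begin{equation}
\sigma_{\gamma\mu}(\hat s)=\frac{\alpha\,\alpha_W^2}{2m_W^2}\left[\log\frac{\hat s}{m_W^2}+\beta\right].
\label{eq:sub}
\end{equation}
We derive the constant $\beta$ in closed form in Appendix~\ref{app:beta}. Corrections to these two expressions fall as powers of $x$ and of $m_W^2/\hat s$. They are confined to the ends of the $y$ range and contribute $\mathcal O(L)$.

Either beam can emit the photon, and the other must be right-handed, which gives a factor $1+P$. Integrating over $0<y<L$, we obtain
\begin{equation}
\sigma_{\rm low}=(1+P)\frac{\alpha^2\alpha_W^2}{4\pi m_W^2}\left[\frac23L^3+(\log q_0^2+\ell-1+2\beta)L^2\right]+\mathcal O(L).
\label{eq:low}
\end{equation}

Above the cut, no transverse integral produces a power of $L$. The $L^2$ term therefore requires both bosons to be far in rapidity from each other and from the leptons. There are two such orderings, each of area $L^2/2$.

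If the $W^+$ is closer to the final antimuon, the weight is the integral $I$ of Eq.~\eqref{eq:ode}, evaluated with the Born fields in Eq.~\eqref{eq:fields}. We need
\begin{equation}
\int_{q>q_0}\frac{b(q)}{q^2}=2-\log q_0^2,\qquad
J(r)\equiv\int_q\frac{b(q)}{q^2+r}=\frac{4\,{\rm Cl}_2(\theta_r)}{\sqrt{r(4-r)}},
\label{eq:J}
\end{equation}
where $r=2-2\cos\theta_r$ and ${\rm Cl}_2$ is the Clausen function. The second integral is a special case of Eq.~\eqref{eq:sunrise}. The result is
\begin{equation}
I=-4s_W^4\log q_0^2+8T_3s_W^2-4vs_W^2\log r+4T_3vJ(r)+(r-4)v^2 .
\end{equation}
If the Higgs boson is closer to the final antimuon, rule (d) applies. The weight is $n_0=rv^2$ times the value of $I$ for charges $(1,0)$, which is $4J(r)+r-4$. We thus define, for each helicity,
\begin{equation}
K=8T_3s_W^2-4vs_W^2\log r+4T_3vJ(r)+(r-4)v^2+rv^2\big[4J(r)+r-4\big].
\end{equation}
A bar denotes the average over $\mu^+_R$ and $\mu^+_L$ with weights $(1\pm P)/2$. Then
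\begin{equation}
\sigma_{\rm high}=(1+P)\frac{\alpha_W^4}{16\pi m_W^2}\left[\overline K-4s_W^4\log q_0^2\right]L^2+\mathcal O(L).
\end{equation}

\subsection{Sum of the two regions and comparison with numerical results}

The dependence on $q_0$ cancels in the sum, and we find
\begin{equation}
\sigma=(1+P)\frac{\alpha_W^4}{16\pi m_W^2}\left\{\frac83s_W^4L^3+\Big[4s_W^4(\ell-1+2\beta)+\overline K\Big]L^2\right\}+\mathcal O(L).
\label{eq:tree}
\end{equation}
No factorization scale appears. In units of $(1+P)\alpha^2\alpha_W^2/(4\pi m_W^2)$, the coefficient of $L^3$ is $2/3$. The estimate of Ref.~\cite{Hamada}, including its $Z$ boson factor, gives $0.84(1+P)$.

We use the default MadGraph parameters $\alpha^{-1}=132.5$, $m_W=80.419$~GeV, $m_Z=91.188$~GeV and $m_h=125$~GeV. They give $J(r)=2.151$, $K_R=2.397$, $K_L=0.290$ and $\beta=-4.441$, so that
\begin{equation}
\sigma=(1+P)\left[0.210\,L^3+(3.21+1.68\,P)\,L^2+\mathcal O(L)\right]{\rm fb}.
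\end{equation}

The undetermined linear and constant terms drop out of second divided differences in $L$. For three energies, the divided difference of $AL^3+BL^2+CL+D$ is $A(L_1+L_2+L_3)+B$. This allows a comparison with Ref.~\cite{Hamada} that involves no fit, which we show in Tab.~\ref{tab:check}.

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\toprule
Quantity & $\sqrt s$ [TeV] & $1,2,3$ & $2,3,10$ & $3,10,30$\\
\midrule
$\sigma(P=0)$ & numerical~\cite{Hamada} & 5.68 & 7.25 & 8.95\\
 & Eq.~\eqref{eq:tree} & 7.13 & 8.10 & 9.23\\
 & estimate~\cite{Hamada} & 9.0 & 10.2 & 11.7\\
\midrule
$\sigma(P=0.8)$ & numerical~\cite{Hamada} & 12.0 & 15.4 & 18.7\\
 & Eq.~\eqref{eq:tree} & 15.2 & 17.0 & 19.0\\
 & estimate~\cite{Hamada} & 23.1 & 27.1 & 31.7\\
\midrule
$\sigma(0.8)/1.8-\sigma(0)$ & numerical~\cite{Hamada} & 1.01 & 1.31 & 1.42\\
 & Eq.~\eqref{eq:tree} & 1.34 & 1.34 & 1.34\\
 & estimate~\cite{Hamada} & 3.8 & 4.8 & 5.9\\
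\bottomrule
\end{tabular}
\caption{Second divided differences of the cross section with respect to $L$, in fb. Independent errors of 1~fb in the numerical cross sections correspond to about $0.2$~fb in the last column. The last block depends only on $K_R-K_L$.}
\label{tab:check}
\end{table}

The deviation of the cross sections shrinks with energy, as expected for power corrections. At the highest energies it is 3\% for $P=0$ and 2\% for $P=0.8$, compared with 30\% and 70\% for the earlier estimate. The last block tests the $Z$ boson contribution separately and agrees within the quoted numerical uncertainty.

\section{Resummation of the $\gamma$- and $Z$-mediated process}
\label{sec:resum}

Beyond tree level, the process~\eqref{eq:process} must at least include photon radiation. We consider its cross section $\sigma_1$ with any number of additional photons and $Z$ bosons, and exactly one $W$ and one Higgs boson.

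The ladder is neutral between the final antimuon and the $W^+$, and charged from there to the antineutrino. The neutral part emits nothing except possibly the Higgs boson, so that its field is given by Eq.~\eqref{eq:fields}. Let $I_\mu(y)$ and $n_\mu(y)$ be the integrals $I$ and $n_0$ evaluated with these explicit fields for an antimuon. Let $I_h(y)$ be $I$ for charges $(1,0)$.

The final lepton vertex is independent of $q$, like the Higgs vertex. By Eq.~\eqref{eq:eigen} with $\eta=0$, all emissions and virtual corrections in a charged interval of length $y$ thus sum to $e^{-3ay}$. Adding the two orderings of Sec.~\ref{sec:tree}, we obtain
\begin{align}
\sigma_1=(1+P)\frac{\alpha_W^4}{8\pi m_W^2}\int_0^L{\rm d}y\,\bigg[&(L-y)\,e^{-3a(L-y)}\,\overline I_\mu(y)\nonumber\\
&+\overline n_\mu(y)\int_0^{L-y}{\rm d}y'\,e^{-3a(L-y-y')}I_h(y')\bigg].
\label{eq:resum}
\end{align}

Virtual corrections do not change the photon pole in Eq.~\eqref{eq:fields}. Using $\rho-\zeta=q^2w$, the integrand of $I_\mu$ is $4s_W^4/q^2+\mathcal O(1)$ at small $q$. It is $\mathcal O(q^{-4}\log q^2)$ at large $q$. Both estimates are uniform in $y$, because $\omega_n<0$. Therefore $I_\mu=4s_W^4(\ell+2y)+\mathcal O(1)$, while $n_\mu$ and $I_h$ are bounded.

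The highest power of $L$ at every order comes from the term $2y$, and these powers sum to
\begin{equation}
\sigma_1\simeq(1+P)\frac{\alpha^2\alpha_W^2}{6\pi m_W^2}\,L^3\,\Phi(3aL),\qquad
\Phi(u)=\frac6{u^3}\left[u-2+(u+2)e^{-u}\right].
\label{eq:Phi}
\end{equation}
The other terms of Eq.~\eqref{eq:resum} have one power of $L$ less at each order. They are of the same order as next-to-leading corrections to the photon term, which we computed only at tree level, through $\beta$.

The function $\Phi(u)=1-u/2+\cdots$ equals $0.96$ at 10~TeV and $0.94$ at 100~TeV. The leading series for this process is thus well behaved at both energies. For $u\gg1$ we have $\Phi\simeq6/u^2$, and the full expression~\eqref{eq:resum} grows only as $L$.

The same fields resum $Z$ boson fusion, $\mu^+\mu^+\to\mu^+\mu^+h$:
\begin{equation}
\sigma_{\rm ZBF}=\frac{\alpha_W^3}{m_W^2}\int_0^L{\rm d}y\;\overline n_\mu(y)\,\overline n_\mu(L-y),\qquad
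n_\mu(y)=rv^2-4a\,rvT_3J(r)\,y+\mathcal O(a^2).
\end{equation}
The flux of a $\mu^+_R$ initially decreases by 4.2\% per unit of rapidity. For unpolarized beams, this gives a correction of $-0.40\,L^2$~fb. It is of the same order as the second term in Eq.~\eqref{eq:tree} and belongs in any prediction of the total rate at order $\alpha^4$.

\section{Inclusive Higgs boson yield}
\label{sec:incl}

We now allow any number of $W$, $Z$ and Higgs bosons and photons. Each step of the evolution adds one power of $ay$. An extra logarithm arises only when $\langle\chi^2\rangle\propto1/q^4$ at small $q$. By rules (c) and (d), no emission produces this behavior, so that it occurs only for the two beam particles.

The yield at order $\alpha^{n+3}$ therefore contains at most $L^{n+3}$. The factor $\alpha L^2$ noted in Ref.~\cite{Hamada} appears once for each beam, and every further order brings only $\alpha_WL$.

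\subsection{Difference between $\mu^+\mu^-$ and $\mu^+\mu^+$ colliders}

Let beam 1 consist of antimuons with polarization $P_1$. We compare two choices for beam 2: antimuons with polarization $P_2$, and muons with polarization $-P_2$.

The two choices have opposite neutral fields and hence the same neutral second moments. They also have the same initial value of $F_++F_-$. These quantities obey a closed system of equations, so that they agree at all $y$.

In the difference $F_+-F_-$, the neutral source in Eq.~\eqref{eq:evol} cancels. The initial condition is proportional to $1/D_q^2$, which is the eigenfunction in Eq.~\eqref{eq:eigen}. The exact solution is therefore
\begin{equation}
F_+-F_-=\pm\frac{1+P_i}{4}\,\frac{e^{-2ay}}{D_q^2},
\label{eq:odd}
\end{equation}
with the upper sign for antimuons. The charged part of Eq.~\eqref{eq:yield} can be written as
\begin{equation}
\tfrac12(n_++n_-)^{(1)}(n_++n_-)^{(2)}-\tfrac12(n_+-n_-)^{(1)}(n_+-n_-)^{(2)}.
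\end{equation}
Only the second term distinguishes the two colliders. Its two exponentials combine into $e^{-2aL}$ for every Higgs boson rapidity, and we obtain
\begin{equation}
\sigma_h(\mu^+\mu^-)-\sigma_h(\mu^+\mu^+)=(1+P_1)(1+P_2)\,\frac{\alpha_W^3}{16m_W^2}\,L\left(\frac s{m_W^2}\right)^{-\alpha_W/2\pi}.
\label{eq:diff}
\end{equation}
This is Eq.~\eqref{eq:main1}. Since Eq.~\eqref{eq:odd} holds for each $q$, the difference also retains the Born distributions in the rapidity and transverse momentum of the Higgs boson.

The enhanced photon terms cannot affect Eq.~\eqref{eq:diff} through subleading corrections. The enhanced part of the photon flux is unpolarized and identical for both charges. Its cross sections on $\mu^+_R$ and $\mu^-_L$ are equal by $CP$ invariance.

At 10~TeV, the last factor in Eq.~\eqref{eq:diff} is $0.95$. Normalizing to the leading-order value of 842~fb~\cite{Hamada}, we estimate a difference of 0.8~pb for unpolarized beams. This omits corrections of relative order $\alpha_W$ and $\alpha\ell$ that are not enhanced by $L$.

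With the tree-level $\mu^+\mu^+$ rates of Ref.~\cite{Hamada}, the ratio of the two yields is then about $1/4$. It is about $1/6$ when both machines have 80\% polarization of the favorable sign. The ratio of about one half found in Ref.~\cite{Hamada} compares polarized $\mu^+\mu^+$ beams with unpolarized $\mu^+\mu^-$ beams.

\subsection{Growth of the yield}

We cannot solve the charge-even equations in closed form, but we can determine their rate of growth. Define
\begin{equation}
\omega_P=32\log2\;a=\frac{8\log2}{\pi}\,\alpha_W\simeq0.060 .
\end{equation}
In Appendix~\ref{app:bounds}, we show for any polarizations, any $\epsilon>0$ and large $L$ that
\begin{equation}
c_\epsilon\,e^{(\omega_P-\epsilon)L}\le\sigma_h(\mu^+\mu^+)\le c\,L^3e^{\omega_PL},
\label{eq:bounds}
\end{equation}
with positive constants $c_\epsilon$ and $c$ independent of $L$. This gives Eq.~\eqref{eq:main2}.

The exponent is the intercept found in Ref.~\cite{BLS}. Our argument is analytic, keeps the physical mixing angle, and includes the photon fields of the beams. Combining it with Eq.~\eqref{eq:diff}, we find for $P_1,P_2>-1$
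\begin{equation}
1-\frac{\sigma_h(\mu^+\mu^+)}{\sigma_h(\mu^+\mu^-)}=\left(\frac s{m_W^2}\right)^{-(16\log2+1)\alpha_W/2\pi+o(1)} .
\end{equation}
This is an analogue of the Pomeranchuk theorem for Higgs boson production.

These asymptotic statements concern the electroweak leading-logarithm series at fixed coupling. The power law is not yet established at 10~TeV, where $\omega_PL\simeq0.6$. Running couplings and quark pairs lie outside this approximation, and the latter bring in QCD exchanges at sufficiently high energy~\cite{BLS}.

\section{Summary}
\label{sec:summary}

We studied Higgs boson production at $\mu^+\mu^+$ colliders in multi-Regge kinematics. At tree level, we obtained the two leading logarithms of $\gamma$- and $Z$-mediated $W$ boson fusion in Eq.~\eqref{eq:tree}. They reproduce the curvature in $\log s$ of the known numerical results between 3 and 30~TeV to about 3\%. We did not determine the single logarithm, so that the numerical calculation is still needed for the absolute tree-level rate.

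Because the Higgs vertex is independent of momentum, the radiation from a charged exchange can be summed exactly at leading-logarithm accuracy. This gives Eqs.~\eqref{eq:resum} and~\eqref{eq:Phi} for the process with one $W$ boson, and Eq.~\eqref{eq:diff} for the difference between the two types of collider. For the inclusive yield, we found the exact exponent of growth.

The yields at $\mu^+\mu^+$ and $\mu^+\mu^-$ colliders approach each other in ratio because a contribution common to both grows. Their absolute difference stays close to the leading-order $W$ boson fusion rate at all foreseeable energies.

\appendix

\section{High-energy limit of $\gamma\mu^+\to\overline\nu_\mu W^+h$}
\label{app:beta}

Here we derive Eq.~\eqref{eq:sub}. At leading power, a $W$ boson is exchanged between the two beam directions. Let $z$ and $z'$ be the fractions of the photon and antimuon light-cone momenta carried by the Higgs boson. They satisfy $zz'\hat s=m_{\rm T}^2$, where $m_{\rm T}$ is its transverse mass.

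In units of $\alpha\alpha_W^2/(2m_W^2)$, the cross section is ${\rm d}z/z$ when both fractions are small. The constant $\beta$ is the sum of the corrections from finite $z$, from finite $z'$, and from the lower limit of $z$:
\begin{equation}
\beta=c_\gamma+c_\mu-\Lambda,\qquad \Lambda=\big\langle\log(m_{\rm T}^2/m_W^2)\big\rangle .
\end{equation}

For finite $z'$, the squared lepton current supplies a factor $1-z'$ and the phase space is ${\rm d}z'/[z'(1-z')]$. The squared propagator integrates to $\int_q[q^2/(1-z')+1]^{-2}=1-z'$. The distribution is thus $(1-z')/z'$, which gives $c_\mu=-1$.

The central Higgs boson receives two transverse momenta, each distributed as $1/D_q^2$. Their sum $p$ has the density $\int_0^1{\rm d}u\,2u(1-u)[1+u(1-u)p^2]^{-3}$. Averaging $\log(p^2+r_h)$, with $r_h=m_h^2/m_W^2$, gives
\begin{equation}
\Lambda=\log r_h+\frac{{\rm d}\,[r_hJ(r_h)]}{{\rm d}r_h}=\frac{2J(r_h)+(2-r_h)\log r_h}{4-r_h}=1.919 .
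\end{equation}
As a check, the same argument gives $\alpha_W^3(L-2-\Lambda)/(16m_W^2)$ for unpolarized $\mu^+\mu^-\to\overline\nu_\mu\nu_\mu h$. This is 844~fb at 10~TeV and 1168~fb at 30~TeV, compared with 842~fb and 1165~fb in Ref.~\cite{Hamada}.

For finite $z$, let $p_\gamma$, $k$ and $q$ be the momenta of the photon, the final $W^+$ and the exchanged $W$. Let $n$ be the direction of the antimuon, and choose the photon polarization with $\varepsilon\cdot n=0$. Two diagrams contribute at leading power, with the Higgs boson emitted from the final or from the exchanged $W$. In unitary gauge their sum is proportional to
\begin{equation}
-\varepsilon\cdot\varepsilon_W^*\left(\frac1{d_s}+\frac1{d_t}\right)+\frac{\varepsilon_W^*\cdot n}{p_\gamma\cdot n}\left(\frac{\varepsilon\cdot q}{d_s}+\frac{\varepsilon\cdot k}{d_t}\right).
\end{equation}
In terms of transverse momenta and $\bar z=1-z$, the denominators are $d_s=E/(z\bar z)$ and $d_t=-D_k/\bar z$, where
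\begin{equation}
E=\kappa^2+\Delta,\qquad \kappa=k-\bar zq,\qquad \Delta=z^2+\bar z\,r_h .
\end{equation}
The amplitudes for a transverse and a longitudinal $W^+$ are $\bar z(1/D_k-z/E)$ and $z\bar z\,\varepsilon\cdot(k/D_k-\kappa/E)$, up to signs. With the phase space ${\rm d}z/(z\bar z)$, the distribution is
\begin{align}
f(z)&=\frac{\bar z}z\int_q\frac1{D_q^2}\int_k\left[\left(\frac1{D_k}-\frac zE\right)^2+\frac{z^2}2\left(\frac k{D_k}-\frac\kappa E\right)^2\right]\nonumber\\
&=\frac{\bar z}z\left\{1-z^2+\frac{z^2}\Delta+\frac{z^2\bar z^2}2X_1+\big[z^2(1-\bar zC)-2z\big]X_2\right\}.
\end{align}
Here $X_j=\int_q\int_k1/(D_q^jD_kE)$ and $C=\cos\theta=1-r_h/2$, so that $\Delta=1-2C\bar z+\bar z^2$.

We use the two-dimensional vacuum integral~\cite{DT}
\begin{equation}
\int_k\int_l\frac1{(k^2+m_1^2)(l^2+m_2^2)((k+l)^2+m_3^2)}=\frac1{2\mathcal A}\sum_{i=1}^3{\rm Cl}_2(2\theta_i),
\label{eq:sunrise}
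\end{equation}
where $\mathcal A$ and $\theta_i$ are the area and angles of the triangle with sides $m_i$. In our case the sides are $1$, $\bar z$ and $\sqrt\Delta$, and the angle between the first two is $\theta$ for every $z$. This formula and its mass derivative give
\begin{align}
\bar zX_1&=G(\bar z)\equiv-2\int_0^{\bar z}\frac{\log u\;{\rm d}u}{1-2Cu+u^2},\\
\bar zX_2&=\frac{(1-\bar zC)\,G+2\bar z\log\bar z-(\bar z-C)\log\Delta}{2\sin^2\theta}.
\end{align}

After integration by parts, $c_\gamma=\int_0^1{\rm d}z\,[f(z)-1/z]$ reduces to the moments
\begin{equation}
M_j=\int_0^1\frac{\bar z^j\,{\rm d}\bar z}\Delta,\qquad N_j=\int_0^1\frac{\bar z^j\log\bar z\;{\rm d}\bar z}\Delta .
\end{equation}
They satisfy
\begin{equation}
M_{j+2}-2CM_{j+1}+M_j=\frac1{j+1},\qquad N_{j+2}-2CN_{j+1}+N_j=-\frac1{(j+1)^2},
\end{equation}
with $M_0=(\pi-\theta)/(2\sin\theta)$, $M_1=CM_0+\frac12\log r_h$, $N_0=-J(r_h)/2$ and $N_1=CN_0+B_\theta$. Here $B_\theta=\pi^2/6-\pi\theta/2+\theta^2/4$. The result is
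\begin{align}
c_\gamma={}&-\frac{59}{36}+\frac C{12}-\frac{C^2}3+\frac13(1-C)(1+2C)(2+C^2)M_0-\frac23(2+C)B_\theta\nonumber\\
&+\frac{(7-C-3C^2-C^3-2C^4)\log r_h-(5-3C-6C^2-2C^3)J(r_h)}{6(1+C)} .
\end{align}
For $r_h=2.416$, we have $J(r_h)=1.703$ and $c_\gamma=-1.522$. Hence $\beta=c_\gamma-1-\Lambda=-4.441$.

\section{Bounds on the inclusive yield}
\label{app:bounds}

We now prove Eq.~\eqref{eq:bounds}. With a photon regulator, the solution of the evolution equations is a sum over emissions of squared amplitudes. The evolution thus preserves $F_\pm\ge0$ and the positive semidefiniteness of the neutral moment matrix. The estimates below are uniform as the regulator is removed. We write
\begin{equation}
\Pi(k)=\frac1{D_k}+\delta(k),\qquad \delta(k)=\frac{t_W^2}{k^2(k^2+r)D_k}>0 .
\end{equation}

\subsection{An integral inequality}

Define
\begin{equation}
U(q)=\int_{q'}\frac1{\sqrt{D_{q'}}\,D_{q-q'}}=\int_0^1\frac{{\rm d}z}{\sqrt{z(1+z\bar zq^2)}},
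\end{equation}
so that $2/\sqrt{D_q}\le U\le2$. We first show that, with $D=D_q$,
\begin{equation}
8DU-4D^{3/2}b\le32\log2\,\sqrt D+\frac{20}3 .
\label{eq:key}
\end{equation}
Let $\tau^2=z\bar zD/(1+z\bar zq^2)\le1$. Symmetrizing $U$ in $z$ and $\bar z$ gives
\begin{equation}
2\sqrt D\,U-Db=\int_0^1\frac{{\rm d}z}{z\bar z}\left[(\sqrt z+\sqrt{\bar z}-1)\,\tau+\tau(1-\tau)\right].
\end{equation}
Setting $\tau=1$ bounds the first term by $4\log2$.

In the second term, put $\xi=\log(z/\bar z)$ and $e^\nu=\tau^{-2}-1=(1+2\cosh\xi)/D$. The term becomes $2\int_0^\infty\tau(1-\tau)\,{\rm d}\xi$, where
\begin{equation}
{\rm d}\xi={\rm d}\nu+\frac{1+2e^{-\xi}}{1+2\cosh\xi}\,{\rm d}\xi .
\end{equation}
The ${\rm d}\nu$ part is at most $2\int_0^12\,{\rm d}\tau/(1+\tau)=4\log2$. In the remaining part we use $\tau(1-\tau)\le e^{\nu/2}/4$, which follows from $16\tau^4(1-\tau)\le27\tau/16\le1+\tau$. That part is then at most
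\begin{equation}
\frac1{2\sqrt D}\int_0^\infty\left(e^{-\xi/2}+2e^{-3\xi/2}\right){\rm d}\xi=\frac5{3\sqrt D}.
\end{equation}
Adding the three pieces and multiplying by $4\sqrt D$ gives Eq.~\eqref{eq:key}.

\subsection{Upper bound}

We show that $\partial_y\Psi\le\omega_P\Psi$ for
\begin{equation}
\Psi=\int_q\left[\sqrt D\left(F_++F_-+\frac{\langle\rho^2\rangle}{D^2}\right)+\frac{2q^2}D\langle\chi^2\rangle\right].
\end{equation}
Only $t_W^2<0.3$ is needed.

By rules (a) and (c), and $\int_qD^{-3/2}=2$, the coefficient of $F_\pm(q)$ in $\partial_y\Psi/a$ is
\begin{equation}
8DU-4D^{3/2}b-10+4D\int_k\delta(k)\,\frac{\sqrt{D_{q-k}}-\sqrt D}{D_{q-k}}+\int_{q'}\frac{2t_W^4(q'^2+4)}{D_{q'}(q'^2+r)^2}.
\label{eq:ch}
\end{equation}
Replacing $D/D_{q-k}$ by 1 increases the first integral. By concavity, the angular average of $\sqrt{D_{q-k}}-\sqrt D$ is at most $k^2/2$. That term is therefore at most $2\int_kk^2\delta(k)=2\log r$. The last term is at most $5t_W^4$. Since $2\log r+5t_W^4<10/3$, Eq.~\eqref{eq:key} bounds the whole expression~\eqref{eq:ch} by $32\log2\,\sqrt D$, as required.

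For the neutral fields, put $\rho=D\tilde\rho$ and $\chi=D\tilde\chi$. Then $w=\tilde\rho+\tilde\chi$ and $\zeta=\tilde\rho-q^2\tilde\chi$. The trajectory and rules (b) and (d) contribute at most
\begin{align}
&-4D^{3/2}b\,\tilde\rho^2+8U\rho w+4\zeta(\zeta-4w)+(2+t_W^4)\zeta^2\nonumber\\
&\quad=\big[8DU-4D^{3/2}b-10+t_W^4\big]\tilde\rho^2+\big[8DU-16+(4-2t_W^4)q^2\big]\tilde\rho\tilde\chi\nonumber\\
&\qquad+\big[(6+t_W^4)q^4+16q^2\big]\tilde\chi^2 .
\end{align}
The first bracket is at most $32\log2\,\sqrt D-3$, and the second lies between $0$ and $20q^2$. Using $20q^2|\tilde\rho\tilde\chi|\le3\tilde\rho^2+\frac{100}3q^4\tilde\chi^2$, the form is at most
\begin{equation}
32\log2\,\sqrt D\,\tilde\rho^2+40\,q^2D\,\tilde\chi^2\le32\log2\left[\sqrt D\,\frac{\rho^2}{D^2}+\frac{2q^2}D\chi^2\right].
\end{equation}
This proves the differential inequality.

Lowering the cutoff on the beam field to $q^2=e^{-\ell-2L}$ for all $y$ can only increase the fluxes. It gives $\Psi(0)=\mathcal O(L)$. Since $n_\pm\le\Psi$ and $n_0\le2\Psi$, Eq.~\eqref{eq:yield} yields the upper bound in Eq.~\eqref{eq:bounds}.

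\subsection{Lower bound}

Introduce $\psi_1=\rho/\sqrt D$ and $\psi_2=(\chi/t_W)\sqrt{q^2(q^2+r)/D}$. The neutral exchange between two sources is then $\psi_1\psi_1'e^{\omega_ny}+\psi_2\psi_2'$. The ladder can be read from either end. The generator $H$ of the evolution of $X=(DF_+,DF_-,\langle\psi_i\psi_j\rangle)$ is therefore symmetric in the scalar product given by $\int_q$ and the matrix trace.

Take a smooth $f\ge0$ with compact support away from $q=0$ and $\int_qf^2=1$. Let $X_f$ have $DF_\pm=\langle\psi_1^2\rangle=f/\sqrt3$ and all other entries zero. With $f_i=f(q_i)$, rules (a)--(d) give
\begin{align}
\frac{(X_f,HX_f)}a={}&8\int_{q_1}\int_{q_2}\frac{f_1}{D_k}\left[f_2-\frac{D_1f_1}{D_2+D_k}\right]
+\frac83\int_{q_1}\int_{q_2}f_1\,\delta(k)\left[f_2-\frac{D_1f_1}{D_2}\right]\nonumber\\
&-5\left(\int_q\frac f{D_q}\right)^2 .
\end{align}

Replace $f(q)$ by $f(q/R)/R$ and let $R\to\infty$. The last two terms vanish, and the first tends to the quadratic form of the massless BFKL kernel. That kernel has the eigenfunctions $(q^2)^{-1/2+i\nu}$ with eigenvalues $8[2\psi(1)-2\,{\rm Re}\,\psi(\frac12+i\nu)]$, where $\psi$ is the digamma function~\cite{BFKL}. The maximum is $32\log2$. It is approached by $1/|q|$ times a wide non-negative bump in $\log q^2$.

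We can thus fix $f$ such that $(X_f,HX_f)\ge\omega_P-\epsilon$. The function $(X_f,e^{yH}X_f)$ is log-convex by the Cauchy--Schwarz inequality, so that
\begin{equation}
(X_f,e^{yH}X_f)\ge e^{(\omega_P-\epsilon)y}.
\end{equation}

It remains to compare a beam with $X_f$. By Eq.~\eqref{eq:ode}, both $n_\pm$ are positive for $y>0$. Higgs boson emission feeds $F_\pm$ with the shape $1/D_q^2$, which the charged evolution preserves by Eq.~\eqref{eq:eigen}. Hence $F_\pm\ge c_1/D_q^2$ for $1\le y\le2$, with some $c_1>0$.

By rule (c), transverse and longitudinal $W$ emission from this distribution give linearly independent vectors $(\rho,\chi)$. The neutral matrix at $y=2$ is therefore bounded below by a positive definite matrix on the support of $f$. It follows that $X(2)\ge c_2X_f$ for some $c_2>0$.

Finally, $n_\pm=(Y_\pm,X)$, where $Y_\pm$ has the single entry $DF_\pm=1/D$. The same argument gives $e^{2H}Y_\pm\ge c_3X_f$ with $c_3>0$. For $y\ge4$, we obtain
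\begin{equation}
n_\pm(y)\ge c_2c_3\,(X_f,e^{(y-4)H}X_f)\ge c_2c_3\,e^{(\omega_P-\epsilon)(y-4)} .
\end{equation}
Inserting this into Eq.~\eqref{eq:yield} for $4<y<L-4$ gives the lower bound in Eq.~\eqref{eq:bounds}.

\begin{thebibliography}{99}

\bibitem{AlAli} H.~Al Ali et al., \emph{The muon Smasher's guide}, Rept.\ Prog.\ Phys.\ \textbf{85} (2022) 084201.

\bibitem{muTRISTAN} Y.~Hamada, R.~Kitano, R.~Matsudo, H.~Takaura and M.~Yoshida, \emph{$\mu$TRISTAN}, PTEP \textbf{2022} (2022) 053B02.

\bibitem{Hamada} Y.~Hamada, R.~Kitano, R.~Matsudo, S.~Okawa, R.~Takai, H.~Takaura and L.~Treuer, \emph{Higgs boson production at $\mu^+\mu^+$ colliders}, arXiv:2408.01068.

\bibitem{HH} \emph{Prospects for Higgs pair production at $\mu$TRISTAN}, arXiv:2612.26443.

\bibitem{Marzocca} D.~Marzocca and A.~Stanzione, \emph{On the impact of the mixed $Z/\gamma$ PDF at muon colliders}, arXiv:2408.13191.

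\bibitem{Han} T.~Han, W.~Kilian, Y.~Ma, K.~M\c{e}ka{\l}a, J.~Reuter and K.~Xie, \emph{Electroweak parton distribution functions for future lepton colliders}, arXiv:2611.12793.

\bibitem{BFKL} V.~S.~Fadin, E.~A.~Kuraev and L.~N.~Lipatov, Phys.\ Lett.\ B \textbf{60} (1975) 50; E.~A.~Kuraev, L.~N.~Lipatov and V.~S.~Fadin, Sov.\ Phys.\ JETP \textbf{44} (1976) 443 and \textbf{45} (1977) 199; I.~I.~Balitsky and L.~N.~Lipatov, Sov.\ J.\ Nucl.\ Phys.\ \textbf{28} (1978) 822.

\bibitem{BLP} J.~Bartels, L.~N.~Lipatov and K.~Peters, \emph{The Pomeranchuk singularity and vector boson Reggeization in electroweak theory}, Nucl.\ Phys.\ B \textbf{772} (2007) 103, hep-ph/0610303.

\bibitem{GHS} M.~G\'omez Bock, M.~Hentschinski and A.~Sabio Vera, \emph{An effective field theory approach for electroweak interactions in the high energy limit}, arXiv:2010.03621.

\bibitem{BLS} J.~Bartels, E.~Levin and M.~Siddikov, \emph{On the energy spectrum of the electroweak Pomeron}, Phys.\ Rev.\ D \textbf{94} (2016) 053012, arXiv:1608.00118.

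\bibitem{CCC} M.~Ciafaloni, P.~Ciafaloni and D.~Comelli, \emph{Electroweak double-logs at small $x$}, JHEP \textbf{05} (2008) 039.

\bibitem{LLR} L.~D.~Landau and E.~M.~Lifshitz, Phys.\ Z.\ Sowjetunion \textbf{6} (1934) 244; G.~Racah, Nuovo Cim.\ \textbf{14} (1937) 93.

\bibitem{Budnev} V.~M.~Budnev, I.~F.~Ginzburg, G.~V.~Meledin and V.~G.~Serbo, Phys.\ Rept.\ \textbf{15} (1975) 181.

\bibitem{HWZ} K.~Hagiwara, I.~Watanabe and P.~M.~Zerwas, Phys.\ Lett.\ B \textbf{278} (1992) 187.

\bibitem{DT} A.~I.~Davydychev and J.~B.~Tausk, Nucl.\ Phys.\ B \textbf{397} (1993) 123; Phys.\ Rev.\ D \textbf{53} (1996) 7381.

\end{thebibliography}

\end{document}
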